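# Kawasaki dynamics with two types of particles: the phase diagram of protocritical droplets for $\Delta_1<U$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Den Hollander, Nardi and Troiani identified the protocritical droplets of the two-type lattice gas in three parameter regions and left a fourth open. We identify them throughout $0<\Delta_1<U$, for every critical length $\ell\ge4$, except on three explicit thresholds. The open region contains a new phase, which ends at $\Delta_2=U+5\Delta_1$. For $5\le\ell\le8$ it also contains a window in which some droplets of minimal energy can be formed but cannot grow. We correct the published count of protocritical droplets and obtain the sharp prefactor of the nucleation time. The main tool is a pinning lemma, which shows that below a certain energy a droplet cannot change its bounding rectangle.

## 1. Introduction

### 1.1 The model

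We use the dual coordinates of [3]. A site is either a *cell* (a unit square centred at an integer point) or a *vertex* (a corner of a cell). The neighbours of a cell are its four vertices. This graph is $\mathbb Z^2$ rotated by $45^\circ$. Translation by $(\frac12,\frac12)$ exchanges the two sublattices, so statements about cells apply to either sublattice. We write $N(A)$ for the set of neighbours of $A$, and $A+x$, $A-x$ for adding or deleting an element.

As in [3], $\Lambda$ is a square of side about $L$, $\partial\Lambda$ is its outermost layer of sites, and $\Lambda_0$ is obtained by deleting the three outermost layers. Each site is empty or holds a 1-particle or a 2-particle. A bond is *active* if it joins a 1-particle to a 2-particle inside $\Lambda_0$. With $n_i$ the number of $i$-particles,
$$H=\Delta_1n_1+\Delta_2n_2-U\cdot\#\{\text{active bonds}\}.$$
Particles hop to empty neighbouring sites, and are created and annihilated on $\partial\Lambda$. A move $\eta\to\eta'$ has rate $e^{-\beta[H(\eta')-H(\eta)]_+}$.

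The *height* of a path is the maximum of $H$ along it, and $\Phi(\eta,\eta')$ is the least height of a path from $\eta$ to $\eta'$. Paths attaining it are *optimal*. The configuration $\eta+z$ is $\eta$ with a 2-particle added at $z$. For a set $A$ of cells, $\sigma(A)$ has 2-particles on $A$, 1-particles on $N(A)$, and nothing else. The empty configuration is $\square$. The set $\boxplus$ consists of the largest rectangular configurations $\sigma(R)$ in $\Lambda_0$, one for each sublattice.

We assume throughout that
$$0<\Delta_1<U,\qquad \varepsilon:=4U-\Delta_1-\Delta_2>0,\qquad \Delta_1/\varepsilon\notin\mathbb N,\qquad \ell:=\lceil\Delta_1/\varepsilon\rceil\ge4,\tag{1}$$
and that $L\ge20\ell$. In particular $\Delta_2>4U-\frac43\Delta_1$. Put
$$n^*=\ell(\ell-1)+1,\qquad E^*=(2\ell+1)\Delta_1-\varepsilon n^*,\qquad \Gamma^*=E^*+\Delta_2 .$$

A *droplet* is a configuration $\sigma(M)$ inside $\Lambda_0$, where $M$ is a polyomino, on either sublattice, of area $n^*$ and perimeter $4\ell$. Its bounding rectangle, or *box*, has sides $\ell+c$ and $\ell-c$ with $0\le c\le\sqrt{\ell-1}$. We call $c$ its *class*.

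Let $\mathcal D_c$ be the set of droplets of class at most $c$, and $\mathcal D_\infty$ the set of all droplets. Let $\mathcal D_A\subset\mathcal D_1$ consist of the $\ell\times(\ell-1)$ rectangles with one cell attached to a side. In [3], $\mathcal D_1$ and $\mathcal D_\infty$ are called $\mathcal D_B$ and $\mathcal D_C$.

### 1.2 Previous results

The best known results are those of den Hollander, Nardi and Troiani.

In [1] they prove, under three hypotheses, that $\mathbb E_\square\tau_\boxplus\sim Ke^{\beta\Gamma^*}$ with $K\sim\log|\Lambda|/(4\pi N^*|\Lambda|)$. Here $\tau_\boxplus$ is the hitting time of $\boxplus$, and $N^*$ is the number of protocritical droplets up to translation. Hypothesis (H1) says that $\boxplus$ is the set of ground states. Hypothesis (H2) says that every configuration other than $\square$ and $\boxplus$ reaches a lower energy over a barrier less than $\Gamma^*$. Hypothesis (H3) concerns the geometry of the critical configurations.

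In [2], assuming $\Delta_2-\Delta_1>2U$, they prove $\Phi(\square,\boxplus)=\Gamma^*$ and (H1). They prove (H2) if also $\Gamma^*>10U-\Delta_1$.

In [3], assuming (1) and $\Delta_2-\Delta_1>2U$, they identify the protocritical set as

- $\mathcal D_A$ if $\Delta_2<3U$;
- $\mathcal D_1$ if $3U<\Delta_2<2U+2\Delta_1$ (up to boundary effects, see [3, §5.2.1]);
- $\mathcal D_\infty$ if $\Delta_2>3U+\Delta_1$.

They leave open the region $2U+2\Delta_1<\Delta_2<3U+\Delta_1$. There they expect $\mathcal D_\infty$ for small $\Delta_1$, and an unspecified set strictly between $\mathcal D_1$ and $\mathcal D_\infty$ for large $\Delta_1$ [3, §1.4]. I know of no later result on this region.

### 1.3 New results

A *berth* of a polyomino is a cell outside it that shares an edge with it. Call a droplet $\eta=\sigma(M)$

- *accessible* if $\Phi(\square,\eta)<\Gamma^*$;
- *productive* if $\Phi(\eta+z,\boxplus)<\Gamma^*$ for some berth $z$ of $M$.

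Let $\mathcal P$ be the set of droplets with both properties. These are the two properties used in [3, §5] to identify the protocritical set. Theorem 1(c) compares $\mathcal P$ with the abstract definition given there. Put
$$\theta_1=3U,\qquad \theta_2=\max\{2U+2\Delta_1,\ 3U+\Delta_1-(\ell-4)\varepsilon\},\qquad \theta_3=U+5\Delta_1 .$$
Define $p(m)$ by $\sum_m p(m)q^m=\prod_{i\ge1}(1-q^i)^{-4}$, with $p(m)=0$ for $m<0$.

**Theorem 1.** *Assume (1) and $\Delta_2\notin\{\theta_1,\theta_2,\theta_3\}$. Define $\mathcal D$ and $N^*$ by the following table.*

| Range | $\mathcal D$ | $N^*$ |
|---|---|---|
| $\Delta_2<\theta_1$ | $\mathcal D_A$ | $8\ell-4$ |
| $\theta_1<\Delta_2<\theta_2$ | $\mathcal D_1$ | $p(\ell-1)+2p(\ell-2)$ |
| $\theta_2<\Delta_2<\theta_3$ | $\mathcal D_2$ | $p(\ell-1)+2p(\ell-2)+2p(\ell-5)$ |
| $\theta_3<\Delta_2$ | $\mathcal D_\infty$ | $\sum_{c\in\mathbb Z}p(\ell-1-c^2)$ |

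*Then $\Phi(\square,\boxplus)=\Gamma^*$, and the following hold.*

*(a) $\mathcal P\subset\mathcal D$, and $\mathcal P$ contains every droplet of $\mathcal D$ at distance at least $4\ell$ from $\Lambda\setminus\Lambda_0$. Up to translation, $\mathcal P$ has $N^*$ elements.*

*(b) Every optimal path from $\square$ to $\boxplus$ contains a step $\eta\to\eta+z$ with $\eta\in\mathcal D$ and $z\in\partial\Lambda$.*

*(c) Suppose that $\Delta_2\notin\mathbb ZU+\mathbb Z\Delta_1$ and that the parameters lie outside the window*
$$\ell\ge5,\qquad 2U+2\Delta_1\le\Delta_2<3U+\Delta_1-(\ell-4)\varepsilon.\tag{W}$$
*Then $\mathcal P$ is exactly the protocritical set of [3]. That is, $\mathcal W=\{\eta+z:\eta\in\mathcal P,\ z\in\partial\Lambda\}$ is the set through which optimal paths first enter the union of the minimal gates, and $\mathcal P$ is the set of configurations visited just before.*

A *gate* is a set of configurations of energy $\Gamma^*$ that meets every optimal path from $\square$ to $\boxplus$.

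The ranges in the table are consistent. By (1), $\Delta_2\ge2U+2\Delta_1$ implies $\Delta_1<\frac23U$ and hence $\Delta_2>3U$. Also, $\Delta_2\ge\theta_3$ implies $\Delta_1<U/2$, hence $\Delta_2>2U+2\Delta_1$, and $\Delta_2>\theta_2$ if $\ell\ge5$. For $\ell=4$ the last three rows give the same set. The window (W) forces $\Delta_1>(2\ell-9)\varepsilon$, so it occurs only for $\ell\le8$.

Let $T=\{\eta\ne\square:H(\eta)\le0\}$, so that $\tau_T$ is the time of nucleation.

**Theorem 2.** *Assume (1) and $\Delta_2\notin\{\theta_1,\theta_2,\theta_3\}$. As $\beta\to\infty$, $e^{-\beta\Gamma^*}\mathbb E_\square\tau_T$ converges to some $K(\Lambda)\in(0,\infty)$, and $\tau_T/\mathbb E_\square\tau_T$ converges in law to a unit exponential. Moreover*
$$K(\Lambda)\sim\frac{\log|\Lambda|}{4\pi N^*|\Lambda|}\qquad(L\to\infty).$$
*The same statements hold for $\tau_\boxplus$ whenever (H1) and (H2) hold. Under the assumptions of Theorem 1(c), the first configuration of $\mathcal W$ visited is asymptotically uniform on $\mathcal W$.*

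These theorems improve on [3] in four ways.

1. **The open region is solved.** It contains three behaviours. For $U=1$, the points $(\Delta_1,\Delta_2)=(0.55,3.33)$, $(0.55,3.41)$ and $(0.49,3.47)$ lie in it and give $\mathcal D_1$, $\mathcal D_2$ and $\mathcal D_\infty$. The expectation in [3] holds for $\ell\ge10$, with threshold $\theta_3$, but fails in (W).
2. **The restriction $\Delta_2-\Delta_1>2U$ is removed.**
3. **The count is corrected.** For $\mathcal D_1$ and $\mathcal D_\infty$, [3] multiplies Kurz's count [4] of congruence classes by 8, which overcounts symmetric shapes. For $\ell=4$ this gives $88$, whereas $N^*=68$.
4. **The law of $\tau_T$ is unconditional.** It needs none of (H1)–(H3).

The tile picture and the decomposition according to $n_2$ come from [2, 3]. The corner moves in Section 4 are versions of those in [3, §4.1]. The capacity computation follows [1, 5]. The main new ingredient is Section 3.

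## 2. Energy and geometry

A *tile* is a 2-particle on a cell. We denote sets of tiles by $A$ and sets of 2-particles on vertices by $Y$. A *line* is a row or a column.

Put $g(A)=|N(A)|-|A|$. Let $A_j$ and $A^i$ be the rows and columns of $A$, viewed as subsets of $\mathbb Z$. Let $\rho$ count the maximal intervals of a subset of $\mathbb Z$.

The set $N(A)$ has $|A_j\cup A_{j+1}|+\rho(A_j\cup A_{j+1})$ vertices at ordinate $j+\frac12$. Also $\sum_j|A_j\cup A_{j+1}|=|A|+\sum_i\rho(A^i)$. Hence, using symmetry for the second expression,
$$g(A)=\sum_i\rho(A^i)+\sum_j\rho(A_j\cup A_{j+1})=\sum_j\rho(A_j)+\sum_i\rho(A^i\cup A^{i+1}).\tag{2}$$
For $A\neq\emptyset$ define
$$\delta(A)=g(A)-1-\#\{\text{lines meeting }A\}.$$
Then $\delta(A)$ is at least the number of terms exceeding 1 in either expression in (2). We record three consequences.

- **(G1)** For $A\ne\emptyset$, $g(A)\ge2\sqrt{|A|}+1$. Only single cells have $g=3$, and only dominoes have $g=4$. A set with at least three cells and $g\le5$ is a connected tromino or a $2\times2$ block.
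- **(G2)** If $\delta(A)=0$, then the rows and columns of both $A$ and $N(A)$ are intervals.
- **(G3)** A *convex polyomino*, meaning an edge-connected set whose rows and columns are intervals, has $\delta=0$.

Let $b=4n_2-\#\{\text{active bonds}\}$, so that $H=\Delta_1(n_1-n_2)-\varepsilon n_2+Ub$. If the 2-particles occupy $A\cup Y$, then $n_1\ge|N(A)|+|N(Y)|-b$. Since $U>\Delta_1$,
$$H\ge\Delta_1\big(g(A)+g(Y)\big)-\varepsilon n_2 .\tag{3}$$
Equality holds exactly when $b=0$ and every 1-particle has an active bond.

**Lemma 3.**

*(a) If $n_2=n^*$ then $H\ge E^*$, with equality exactly for droplets. The droplets with a given box of class $c$ are obtained by deleting from its corners four Young diagrams of total size $\ell-1-c^2$.*

*(b) If $n_2=n^*-1$ and $H\le E^*$, the 2-particles form an $\ell\times(\ell-1)$ rectangle.*

*(c) Every configuration other than $\square$ with $n_2\le\ell^2$ has $H>0$.*

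*Proof.* If $A$ and $Y$ are both nonempty, then $g(A)+g(Y)\ge2\sqrt{n_2}+2$. So in the equality case of (a), and in (b), only one sublattice is used.

In (a), $\lceil2\sqrt{n^*}\rceil=2\ell$, so equality means that $A$ meets $2\ell$ lines and $\delta(A)=0$. The box then lacks $\ell-1-c^2<\ell-c$ cells, so $A$ contains a full row and a full column of it. By (G2) the missing cells form four Young diagrams. Conversely, any four diagrams of this total size leave a convex polyomino with the same box. This is the description in [4].

In (b), (3) gives $g(A)\le2\ell$, which forces the rectangle. Part (c) follows from (3), (G1) and $\varepsilon\ell<2\Delta_1$. ∎

Thus a box of class $c$ carries $p(\ell-1-c^2)$ droplets, and it has two orientations if $c\ge1$. The set $\mathcal D_A$ has $2(4\ell-2)$ shapes. This gives the values of $N^*$ in the table.

Lemma 3(a) also shows that a step from $n_2=n^*$ to $n^*+1$ has height at least $\Gamma^*$, with equality only if it starts from a droplet.

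For an integer $s$, put
$$e(A)=g(A)-s,\qquad k=n_1-n_2-s,\qquad X=H+\varepsilon n_2-s\Delta_1=bU+k\Delta_1 .$$
Unless stated otherwise $s=2\ell+1$. In that case
$$H-\Gamma^*=X-\Delta_2-(n_2-n^*)\varepsilon.\tag{4}$$

## 3. Pinning

### 3.1 The cost of one hop

Suppose a 2-particle hops between a cell $x$ and a vertex $y$. We call $x\to y$ a *lift* and $y\to x$ a *landing*. Let $A$ and $Y$ describe the *other* 2-particles. Define:

- $t\le3$, the smaller of the numbers of active bonds of the particle before and after the hop;
- $a$, the number of neighbours of $x$ other than $y$ that lie in $N(A)$;
- $a'$, the number of neighbours of $y$ other than $x$ that lie in $N(Y)$;
- $\mu$, the number of sites of $N(A)\cup N(Y)$ that do not hold a 1-particle.

At least $(t-a)_++(t-a')_+$ of the 1-particles lie outside $N(A)\cup N(Y)$. Therefore $k\ge k_0-\mu$, where
$$k_0=e(A)+g(Y)-1+(t-a)_++(t-a')_+ .$$
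When the particle has $t$ active bonds, $b\ge4-t+\mu$. So in that configuration
$$X\ge(4-t+j)U+(k_0-j)\Delta_1\qquad(0\le j\le\mu).\tag{5}$$
Since $e(A+x)\le e(A)+3-a$ and $g(Y+y)\le g(Y)+3-a'$,
$$k_0\ge e(A+x)+g(Y+y)+2t-7.\tag{6}$$
The same count shows that if some 2-particle has no active bond, and $A,Y$ describe the others, then
$$X\ge4U+\big(e(A)+g(Y)-1\big)\Delta_1.\tag{7}$$

Put $\Theta=\min\{U+5\Delta_1,\ 3U+\Delta_1\}$.

**Lemma 4.** *Let $s$ be arbitrary, and suppose $X<\Theta$ before and after the hop.*

*(i) Suppose $Y=\emptyset$ and $e(A)\ge1$. Then $e(A)\le2$, $y\notin N(A)$, and $x$ has at least $e(A)+1$ vertices in $N(A)$. If $e(A)=2$, then $(b,k)=(1,4)$ before and after the hop.*

*(ii) Suppose $Y\ne\emptyset$ and $e(A)\ge-1$. Then $e(A+x)+g(Y+y)\le5$. If equality holds, then $x\notin N(Y)$ and $Y+y$ is disjoint from $N(A)$.*

*Proof.* Each of $U+5\Delta_1$, $2U+3\Delta_1$, $3U+\Delta_1$ and $4U$ is at least $\Theta$. So (5) gives $k_0\le-1$ if $t=0$, and
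$$k_0\le2t-2-\min\{\mu,t-1\}\qquad\text{if }t\ge1.\tag{8}$$

(i) Here $a'=0$ and $k_0\ge0$, so $t\ge1$. Then (8) reads
$$e(A)+1+\min\{\mu,t-1\}\le\min\{t,a\}.$$
This gives the bounds on $e(A)$ and $a$, and $t\ge2$. If $t=2$ then $\mu=0$, so $y\notin N(A)$. If $t=3$, the other three cells at $y$ hold 1-particles, so again $y\notin N(A)$.

If $e(A)=2$ then $t=a=3$ and $\mu=0$. Hence $b\ge1$ and $k\ge4$, and $X<\Theta$ forces equality in both.

(ii) Here $k_0\ge1$, so $t\ge2$. By (6) and (8), $e(A+x)+g(Y+y)\le5-\min\{\mu,1\}$. In the case of equality $\mu=0$, which gives the last assertion. ∎

### 3.2 The pinning lemma

Let $R$ be a $w\times h$ rectangle of cells with $w\ge h\ge3$, and take $s=w+h+1$. Say that $A$ *spans* $R$ if $A\cap R$ meets every line of $R$. In that case
$$e(A)=\delta(A)+\lambda(A),$$
where $\lambda(A)$ counts the lines that meet $A$ but not $R$. This has the following consequence.

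**(S)** Let $A$ span $R$. Then $e(A)\ge0$, and $e(A)=0$ implies $A\subset R$ and $\delta(A)=0$. If $e(A)=1$ and $A\not\subset R$, then $\delta(A)=0$ and every cell of $A\setminus R$ is *supported*, meaning that it shares an edge with a cell of $A\cap R$.

For the last claim, note that $\lambda(A)=1$. Say the extra line is a row. A cell of $A\setminus R$ then lies in a column of $R$, and that column of $A$ is an interval meeting $R$.

By *standard coordinates* we mean coordinates, obtained by translating, rotating and reflecting, in which row 0 is the top row of $R$. We say $A$ has a *hook* if in some standard coordinates
$$A\setminus R=\{(0,1),(1,1)\},\qquad(0,0)\in A\cap R,\qquad(1,0)\in R\setminus A .$$

**Lemma 5 (pinning).** *Let $n\ge(w-1)h+4$. Consider a path with $n_2=n$ and $X<\Theta$ throughout. Suppose that initially all 2-particles, except at most one, are tiles in $R$. Then at all times:*

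*(a) the tiles span $R$;*

*(b) if all 2-particles are tiles, then at most one lies outside $R$, or the set of tiles has a hook;*

*(c) if a 2-particle has no active bond, all the others are tiles in $R$.*

*Proof.* Two counting facts are used throughout.

- If $|A\cap R|\ge n-3$, then $|R\setminus A|<h$. So $A$ contains a full row and a full column of $R$, and spans $R$.
- If $|A\cap R|\ge n-5$, then $|R\setminus A|\le h+1$. So $A\cap R$ misses at most one line of $R$, and $e(A)\ge-1$.

Every state below has at least $n-4$ tiles in $R$. Hence the hypothesis $e\ge-1$ of Lemma 4(ii) always holds.

Now let $(A,Y)$ describe *all* the 2-particles. Consider three types of state.

- **Type I.** $Y=\emptyset$, and either $|A\setminus R|\le1$ or $A$ has a hook.
- **Type II.** $1\le|Y|\le4$, $A\subset R$ spans $R$, and at most one point of $Y$ lies outside $N(R)$.
- **Type III.** $Y=\{y\}$, $y\notin N(A)$, $e(A)=1$, and $A\setminus R$ is a single cell $u$. Moreover, either $y\in N(R)$, or in some standard coordinates $u=(0,1)$, $(1,0)\in R\setminus A$ and $y=(\frac32,\frac32)$.

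The initial state has type I or II. We show that the path leaves these types only by making one of three detours, each of which can end only in the state where it began.

**From type I.** A tile $x$ is lifted to $y$, leaving a set $B$ of tiles with $|B\cap R|\ge n-3$. If $B\subset R$, the new state has type II. Otherwise (S) and Lemma 4(i) give $e(B)\in\{1,2\}$ and $y\notin N(B)$.

Suppose $e(B)=1$. If there was no hook, then $x\in R$ and $y\in N(R)$. If there was a hook, then $x=(1,1)$, since that cell is unsupported. Then $y$ is $(\frac32,\frac12)$ or $(\frac32,\frac32)$. In each case the new state has type III.

*Detour 1: $e(B)=2$.* Here $(b,k)=(1,4)$. Put $S=N(B)\cup N(y)$. Then $n_1=|S|-1$. Since $b=1$, the 1-particles fill $S$ except for one site, the *hole*, which is adjacent to exactly one 2-particle. Also, every 1-particle has an active bond.

This description persists until a 2-particle moves. No 1-particle is on $\partial\Lambda$, so none can be annihilated. A creation would give $(b,k)=(1,5)$, which is too costly. After a hop of a 1-particle we still have $k=4$ and $b\ge1$, so $b=1$. Thus the hole performs a nearest-neighbour walk, starting at $x$, on sites of $S$ adjacent to exactly one 2-particle.

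Lemma 4(ii) excludes a second lift, since $2+4>5$. So the next move of a 2-particle is a landing from $y$ into the hole, at a cell $x'$. By Lemma 4(i), all vertices of $x$ and $x'$ other than $y$ lie in $N(B)$. We claim $x'=x$.

Suppose not. Choose coordinates with $y=(\frac12,\frac12)$, $x=(0,0)$ and $x'\in\{(1,0),(1,1)\}$. The set $B_0\cup B_1$ contains $-1$ and $2$ but not $0$ or $1$, so $\rho(B_0\cup B_1)\ge2$. Since $B\not\subset R$ and $e(B)=2$, we get $\delta(B)=\lambda(B)=1$. Hence no other term in the first expression in (2) exceeds 1. There are three cases.

- *$x'=(1,0)$, and both $(0,-1)$ and $(1,-1)$ are in $B$.* The hole cannot visit $(\frac12,-\frac12)$, so it passed through $(\frac12,\frac32)$. Thus $(0,2)$ or $(1,2)$ is in $B$. Then column 0 or 1 is not an interval, a contradiction.
- *$x'=(1,0)$, and not both cells are in $B$.* Since $(\frac12,-\frac12)\in N(B)$, exactly one is, say $(0,-1)$; the other case is its mirror image. Since $(\frac32,-\frac12)\in N(B)$, the set $B_{-1}\cup B_0$ contains $0$ and $2$ but not $1$, a contradiction.
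- *$x'=(1,1)$.* Now also $\rho(B^0\cup B^1)\ge2$. By both expressions in (2), all rows and columns of $B$ are intervals. So $B_0$ and $B_1$ are nonempty and disjoint. As $B$ contains a full column of $R$, one of these two rows misses $R$. Likewise one of the columns 0 and 1 misses $R$. Then $\lambda(B)\ge2$, a contradiction.

**From type II.** A landing with $|Y|=1$ gives type I.

Consider a landing at $x$ with $|Y|\ge2$, and suppose $x\notin R$. By Lemma 4(ii), $e(A+x)=1$ and $Y$ is a domino. Moreover $Y$ avoids $N(A)$ and contains just one vertex of $x$. By (S), $x$ is supported, say from below. So one point of $Y$ is an upper vertex of $x$, and the other is not directly beneath it. Both then lie outside $N(R)$, a contradiction. Hence $x\in R$ and the new state has type II.

Consider a lift $x\to y$. Then $y\in N(R)$, and $|Y+y|\le4$ by Lemma 4(ii) and (G1). It remains to check that $A-x$ spans $R$. If it does not, then $|Y+y|=4$ and $A-x$ is $R$ with one line removed. By Lemma 4(ii), $e(A)=0$ and $Y+y$ is a $2\times2$ block avoiding $N(A-x)$. By (G2) the removed line is a side of $R$, so the points of $N(R)\setminus N(A-x)$ are collinear. At least two points of the block therefore lie outside $N(R)$, a contradiction.

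**From type III.** By (S), $\delta(A)=0$ and $u$ is supported. Use standard coordinates with $u=(0,1)$. If $y\notin N(R)$, use those in the definition of the type; row 0 of $A$ then has its right end at $(0,0)$.

A landing cell $x$ has at least two vertices in $N(A)$, by Lemma 4(i). If $x\in R$ we get type I. Suppose $x\notin R$.

- If $y\in N(R)$, then $x$ has at most one other vertex in $N(R)$, so it shares an upper vertex with $u$. Up to reflection, $x=(1,1)$ and $y=(\frac32,\frac12)$. Hence $(1,0)\in R\setminus A$.
- If $y=(\frac32,\frac32)$, the only cell at $y$ with two vertices in $N(A)$ is $(1,1)$.

Both cases produce a hook, and hence type I.

Now consider a lift $x\to y'$, leaving $B=A-x$. This set spans $R$. Equality holds in Lemma 4(ii). So $\{y,y'\}$ is a domino avoiding $N(B)$, and $y$ is not a vertex of $x$.

*Detour 2: $x\ne u$.* Here $e(B)\ge1$ by (S), and $e(B)\le e(B+x)=1$ because $y'\notin N(B)$. So $e(B)=1$. Lemma 4(ii) forbids a further lift. It also shows that any landing cell has, like $x$, one vertex in the domino and three in $N(B)$.

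There is only one such cell. To see this, place the domino at $(\frac12,\frac12),(\frac32,\frac12)$, with $x=(0,0)$. By (G2), neither $(\frac12,\frac32)$ nor $(\frac52,\frac12)$ is in $N(B)$. This excludes the other candidates $(0,1)$, $(2,0)$ and $(2,1)$.

*Detour 3: $x=u$.* Now $y'$ is an upper vertex of $u$, so $y\notin N(R)$. Thus $y=(\frac32,\frac32)$ and $y'=(\frac12,\frac32)$. Also $B\subset R$ and $(\frac32,\frac12)\notin N(B)$.

By Lemma 4(ii) and (S), a landing cell must be supported, so it is $u$. A further lift must complete a tromino at a vertex of $N(B)$. The only such lift is $(0,0)\to(\frac12,\frac12)$. It leaves a set $B'$ of $n-3$ tiles, which spans $R$.

From that state, a fourth lift would have to complete a block at $(\frac32,\frac12)$, which is not a vertex of any tile. A landing at $x'$ requires $e(B'+x')=0$. So $x'\in R$, and row 0 of $B'+x'$ is an interval. Row 0 of $B'$ is nonempty and lies to the left of $(0,0)$. Hence $x'=(0,0)$, and the last lift is undone.

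**Conclusion.** All states encountered satisfy (a) and (b). For (c), let $A,Y$ describe the other 2-particles. By (7), $e(A)+g(Y)\le0$. Since $e(A)\ge-1$, this gives $Y=\emptyset$. The state therefore has at most one 2-particle on a vertex, and such states have at most two tiles outside $R$. So $|A\cap R|\ge n-3$, and (S) gives $A\subset R$. ∎

A droplet of class 2 has one tile too few for Lemma 5. The next lemma covers it in the range already treated in [3]. We include the proof for completeness.

**Lemma 6.** *If $\Delta_2<2U+2\Delta_1$, no path in $\{H\le\Gamma^*,\,n_2\le n^*\}$ joins a droplet of class 2 to $\square$.*

*Proof.* Let $R$ be the box of the droplet. A set with at least $n^*-2$ cells in $R$ spans it. A set with at least $n^*-4$ cells in $R$ misses at most one line.

By (1), $\Delta_1>U/2$. While $n_2=n^*$ we have $X\le\Delta_2$, so (5) gives $k_0\le3,1,0,-2$ for $t=3,2,1,0$ respectively. In the notation of §3.1, every hop therefore satisfies one of the following.

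- ($\alpha$) $t=3$, $y\notin N(A)$, and $e(A+x)+g(Y+y)\le4$.
- ($\beta$) $t\le2$ and $e(A)+g(Y)\le2$; moreover $e(A)\le0$ if $Y=\emptyset$.

Call a state type I′ if all 2-particles are tiles and at most one is outside $R$. Call it type II′ if all tiles are in $R$ and one or two 2-particles are on vertices.

In type II′ with one particle on a vertex, every hop leads to type I′ or II′. With two particles on vertices, both alternatives exclude a lift. A landing must then satisfy ($\alpha$), so it ends in $R$.

From type I′, a lift $x\to y$ leaving $A\subset R$ gives type II′. If $A\not\subset R$, then ($\alpha$) holds and $e(A)=e(A+x)=1$. So $x$ has three vertices in $N(A)$. The same holds for the next landing cell, which is therefore $x$ by (S) and (G2).

A second lift from this last state violates ($\alpha$). It also violates ($\beta$), because the remaining tiles have $e\ge0$: either they span $R$, or they miss one line of $R$ and meet a line outside it.

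In all these states, removing any one 2-particle leaves $e(A)+g(Y)\ge0$. By (7), a 2-particle without active bonds would give $X\ge4U-\Delta_1>\Delta_2$. So no 2-particle is ever annihilated. ∎

### 3.3 What can be reached from the empty box

Let $\mathcal C$ be the set of configurations reachable from $\square$ by a path of height at most $\Gamma^*$ that contains no step $\eta\to\eta+z$ with $\eta\in\mathcal D$. Every accessible droplet lies in $\mathcal C$.

**Proposition 7.**

*(a) Outside (W), $n_2\le n^*$ on $\mathcal C$, and every droplet in $\mathcal C$ belongs to $\mathcal D$.*

*(b) In (W), every droplet in $\mathcal C$ has class at most 2, and no droplet of class 2 is productive.*

*(c) In all cases $\mathcal C\cap T=\emptyset$. If $\eta\in\mathcal D$ and the particle at $z$ has no active bond in $\eta+z$, then $\eta+z\notin\mathcal C$.*

*Proof.* In this proof a *low path* is a path in $\{H\le\Gamma^*,\,n_2\le n^*\}$.

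*Step 1: if $\Delta_2<3U$, a droplet joined to $\square$ by a low path is in $\mathcal D_A$.*

Consider the last entrance of the path into $\{n_2=n^*\}$. By Lemma 3(b), all 2-particles but one then form an $\ell\times(\ell-1)$ rectangle $R$. Apply Lemma 5 with $s=2\ell$. We have $n^*\ge(\ell-1)^2+4$. Also $\Delta_1>U/2$ by (1), so $X\le\Delta_2+\Delta_1<3U+\Delta_1=\Theta$.

A spanning set with a hook has a row or column that is not an interval, so the final droplet has no hook. It is therefore $R$ with one cell added.

*Step 2: if $\Delta_2<\theta_3$, a low path from a droplet of class $c\ge3$ reaches neither $\square$ nor a droplet with a different box.*

We have $\Delta_2<\Theta$. This is immediate if $\Delta_1\le U/2$; otherwise use $\Delta_2<4U-\Delta_1<3U+\Delta_1$. For the box $R$,
$$(w-1)h+4=n^*+3-c(c-1)\le n^*,$$
so Lemma 5 applies. By its part (c), an annihilation would leave $n^*-1$ tiles inside $R$. This contradicts Lemma 3(b), since $h<\ell-1$. By its part (a), every droplet reached has box $R$.

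Steps 1 and 2 and Lemma 6 show that outside (W) every droplet reached from $\square$ by a low path lies in $\mathcal D$. A path of height at most $\Gamma^*$ can exceed $n_2=n^*$ only from a droplet. This proves (a).

*Step 3: excursions above $n^*$ in (W).*

In (W) we have $4U-\Delta_1\le\Delta_2+(\ell-4)\varepsilon<3U+\Delta_1$. So $\Delta_1>U/2$, $\Theta=3U+\Delta_1$ and $\Delta_2<\theta_3$.

Let $\eta$ have class 2 and box $R$. Then $(w-1)h+4=n^*+1$ and $|R|+1=n^*+\ell-4$. Follow a path of height at most $\Gamma^*$ from any $\eta+z$ until $n_2$ returns to $n^*$. Split it into stretches of constant $n_2$. We claim that each stretch starts with all 2-particles, except at most one, being tiles in $R$.

This holds for the first stretch. Suppose it holds for a given stretch. Then $n_2\le|R|+1$, so (4) gives $X\le\Delta_2+(\ell-4)\varepsilon<\Theta$, and Lemma 5 applies. If the stretch ends with an annihilation, all remaining 2-particles are tiles in $R$. If it ends with a creation, then just before the creation $X\le(\ell-4)\varepsilon<\Delta_1$. By (3), Lemma 5(a) and (S), all 2-particles are then tiles in $R$. This proves the claim.

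Thus $n_2\le|R|+1<\ell^2$ along the excursion. If the excursion ends, it does so by a step of height $\Gamma^*$ to a droplet with box $R$. So $\eta$ is not productive. Together with Step 2, induction along a path from $\square$ gives (b).

Finally, $n_2\le\ell^2$ on $\mathcal C$ in all cases, so $\mathcal C\cap T=\emptyset$ by Lemma 3(c). Outside (W), the second assertion of (c) follows from (a). In (W), Lemma 5(c) would put the tiles of $\eta\in\mathcal D_1$ inside a box of class 2, which is impossible. ∎

## 4. Moving tiles

Let $A$ be a convex polyomino. Suppose $v\notin N(A)$ and the vertex directly below $v$ is in $N(A)$. By (G2), the ray of vertices going up from $v$ avoids $N(A)$. So this ray and the cells on both sides of it are empty in $\sigma(A)$. The same holds in the other three directions. We bring particles from $\partial\Lambda$, and send them back, along these *corridors*.

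**Adding a tile.** Let $x$ be a berth with $N(x)\subset\Lambda_0$. By (2), at least one of its two outer vertices is not in $N(A)$. Bring a 2-particle to $x$, where it has at least two active bonds, and then fill its empty vertices. This joins $\sigma(A)$ to $\sigma(A+x)$ with height $H(\sigma(A))+\Delta_2$. Once the 2-particle is at $x$, the energy stays strictly below that value.

**Transporting a tile.** Put
$$\gamma=\max\big\{2U+\Delta_1,\ \min\{3U,\ U+4\Delta_1\}\big\}\le3U .$$

**Lemma 8.** *Let $x,x'$ be berths of a convex polyomino $A$. Then $\sigma(A+x)$ and $\sigma(A+x')$ are joined by a path with $n_2$ constant and $X\le e(A)\Delta_1+\gamma$. If the berths lie on consecutive collinear boundary edges (a* slide*), then $X\le e(A)\Delta_1+2U+\Delta_1$. We assume that $\Lambda_0$ contains $N(A)$, the sites visited by the moving tile, and their neighbours.*

*Proof.* Suppose $N(A)$ is filled, there are $j$ further 1-particles, and the moving 2-particle has $d$ active bonds. Then
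$$X=(e(A)-1+j)\Delta_1+(4-d)U.$$
Follow the boundary of $A$ from $x$ to $x'$, in either direction. Two edges meeting at a concave corner have the same berth. So only slides and convex corners need treatment. In both cases let the tile start at $(0,1)$, above $(0,0)\in A$, and put $y=(\frac12,\frac32)$.

*Slide to $(1,1)$, above $(1,0)\in A$.* Remove the further 1-particles, and bring two to $(0,2)$ and $(1,2)$. Move the 2-particle to $y$ and then to $(1,1)$. Remove the two helpers and fill the vertices of $(1,1)$. Throughout, $j\le2$ and $d\ge2$.

*Convex corner at $v=(\frac12,\frac12)$.* The only cell of $A$ with both coordinates nonnegative is $(0,0)$. It suffices to reach $\sigma(A+(1,1))$, since the second half of the turn is the same construction reflected and reversed. There are two ways.

First way. Remove the further 1-particles and bring one to $(1,2)$. Move the 2-particle to $y$ and then to $(1,1)$. Move the helper to $y$ and fill the other two vertices. Throughout, $d\ge\max\{j,1\}$, so $X\le e(A)\Delta_1+3U$.

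Second way.

1. Move the 1-particle at $y$ to $(1,1)$. Bring 1-particles to $(0,2)$ and $(1,2)$.
2. Move the 2-particle to $y$.
3. Move the 1-particle at $v$ to $(0,1)$, and then the one at $(1,1)$ to $v$. Each of these moves breaks one bond and makes one.
4. Remove the 1-particle at $(-\frac12,\frac32)$ if that vertex is not in $N(A)$. Bring 1-particles to $(\frac32,\frac12)$ and $(\frac32,\frac32)$.
5. Move the 2-particle to $(1,1)$. Remove the 1-particles at $(0,2)$ and $(1,2)$, and move the one at $(0,1)$ to $y$.

Throughout, $b\le1$ and $j\le5$, so $X\le e(A)\Delta_1+U+4\Delta_1$. ∎

## 5. Proof of Theorem 1

Proposition 7 gives $\mathcal P\subset\mathcal D$. It also gives part (b), once $\Phi(\square,\boxplus)=\Gamma^*$ is known. The bound $\Phi(\square,\boxplus)\ge\Gamma^*$ follows from Lemma 3(a). The reverse bound and the rest of part (a) follow from §5.1 and §5.2.

### 5.1 Droplets of $\mathcal D$ away from the boundary are accessible

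**The set $\mathcal D_A$.** Build one tile, at height $\Delta_1+\Delta_2<\Gamma^*$. Then add tiles one at a time, completing squares and quasi-squares in turn. With $n$ tiles the energy is $\Delta_1(\lceil2\sqrt n\rceil+1)-\varepsilon n$.

Up to $n=n^*$, successive local maxima of this sequence differ by $\Delta_1-m\varepsilon>0$, where $m<\ell$ is the length of the row being added. So the energy is below $E^*$ for $n<n^*$, and each addition has height below $\Gamma^*$. The last tile may go to any berth of the $\ell\times(\ell-1)$ rectangle. Hence all of $\mathcal D_A$ is accessible.

It remains to join the other droplets to $\mathcal D_A$ by paths with $n_2=n^*$ and $X<\Delta_2$. We may assume $\Delta_2>3U$, so that transports with $e(A)\le0$ are allowed.

**Droplets with the same box.** Two quadruples of Young diagrams of equal total size are joined by steps that add one cell and then delete one. In each step, the intermediate set $A$ lacks at most $h$ cells of the $w\times h$ box, and its rows and columns are intervals.

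Either $A$ has a full row, or each row lacks exactly one end cell and the second column is full. So $A$ is a convex polyomino with $e(A)\le0$. By Lemma 8, all droplets with a given box are joined.

One of these droplets is a $(w-1)\times h$ rectangle with a bar of $c^2-c+1$ tiles on its right side. For $c\le1$ it lies in $\mathcal D_A$. For $c\ge2$, moving the bar to the top side lowers the class by one.

**Class 2, when $\Delta_2>2U+2\Delta_1$.** Let $(0,0)$ be the top right cell of the rectangle, and let the bar be $\{(1,0),(1,-1),(1,-2)\}$. Make the following six transports. They imitate the sliding of a bar around a corner in the one-type model [5].

| Move | Other two bar tiles | Kind |
|---|---|---|
| $(1,-2)\to(0,1)$ | $(1,0),(1,-1)$ | $e(A)=0$ |
| $(1,0)\to(1,1)$ | $(0,1),(1,-1)$ | slide, $e(A)=1$ |
| $(1,-1)\to(1,0)$ | $(0,1),(1,1)$ | slide, $e(A)=1$ |
| $(0,1)\to(-1,1)$ | $(1,0),(1,1)$ | slide, $e(A)=1$ |
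| $(1,1)\to(0,1)$ | $(-1,1),(1,0)$ | slide, $e(A)=1$ |
| $(1,0)\to(-2,1)$ | $(-1,1),(0,1)$ | $e(A)=0$ |

In each row, $A$ is the rectangle together with the other two bar tiles, and it is a convex polyomino. So $X\le\max\{3U,2U+2\Delta_1\}<\Delta_2$.

**Any class, when $\Delta_2>\theta_3$.** Transport the tiles of the bar one at a time to a growing bar on the top side. Each $A$ is convex with $e(A)\le1$. Therefore
$$X\le\Delta_1+\gamma\le\max\{2U+2\Delta_1,\ U+5\Delta_1\}<\Delta_2.\tag{9}$$

### 5.2 Every droplet of $\mathcal D$ is productive

Orient the box so that its long side is horizontal and $\Lambda_0$ extends at least $4\ell$ above it and to its right. All transports below run along the right and top sides, so Lemma 8 applies.

In each construction, $z$ is the berth of the first tile added. Every later addition starts from energy below $E^*$, and so has height below $\Gamma^*$. Filling a concave corner lowers the energy by $\varepsilon$.

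**Class 0.** Fill the box. The $\ell\times\ell$ square has energy $E^*-(\ell-1)\varepsilon$. Starting a new row or column raises the energy by $\Delta_1-\varepsilon<(\ell-1)\varepsilon$. A complete row or column of length at least $\ell$ lowers it. So the square grows to $\boxplus$ below $\Gamma^*$.

**Class 1.** Fill the box. Reversing additions, remove tiles from the last column until two remain, so that $n_2=n^*+1$. Transport these two tiles to adjacent berths on the top side. Both transports have $e(A)=0$, so $X\le3U<4U-\Delta_1=\Delta_2+\varepsilon$. By (4), the energy stays below $\Gamma^*$. The box is now $\ell\times\ell$, and we continue as for class 0.

**Class $c\ge2$.** Since the droplet is in $\mathcal D$,
$$\Delta_1+\gamma<\Delta_2+(\ell-c^2)\varepsilon.\tag{10}$$
This follows from (9) if $\Delta_2>\theta_3$. Otherwise $c=2$, and it follows from $\Delta_2>\theta_2$.

Fill the box if it is not full, and add a tile above its top left cell. Now $n_2=n^*+\ell-c^2$. Transport the $h$ tiles of the last column, from the top down, to extend the new top row. They fit, because $h+1\le w-1$. Each transport has $e(A)\le1$, so by (4) and (10) it stays below $\Gamma^*$.

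The result is a convex polyomino with energy below $E^*$ and box $(w-1)\times(h+1)$. Inequality (10) remains true when $c$ decreases. So we can repeat until the box is $\ell\times\ell$.

### 5.3 Proof of (c)

The argument follows [3, §3 and §5.1.3]. By Proposition 7(a), $\mathcal C$ is the component of $\square$ in $\{H\le\Gamma^*,\,n_2\le n^*\}$. Its droplets are productive by §5.2. We show that they are also accessible.

On a path in $\mathcal C$ from $\square$ to a droplet, let $\xi$ be the last configuration with $n_2=n^*-1$. By (4) and the assumption on $\Delta_2$, no configuration with $n_2=n^*$ has energy $\Gamma^*$. So the path from $\xi$ onward has height below $\Gamma^*$.

By Lemma 3(b), the 2-particles of $\xi$ form a rectangle $Q$, and $H(\xi)$ exceeds the bound (3) by less than $\Delta_1$. A 1-particle outside $N(Q)$ would cost $\Delta_1$. An inactive bond between $Q$ and a non-corner vertex would cost at least $U$. So $\xi$ is $\sigma(Q)$ with some corner particles missing. Refilling these corners and reversing the growth in §5.1 shows that $\Phi(\square,\xi)<\Gamma^*$.

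Thus $\mathcal P$ is the set of droplets in $\mathcal C$, and every optimal path leaves $\mathcal C$ by a step from $\mathcal P$ to $\mathcal W$. For each $\eta+z\in\mathcal W$, some optimal path meets $\mathcal W$ only there. Indeed, the new particle can travel through the second and third layers of $\Lambda$, and then along a corridor to the required berth. So $\mathcal W$ is a minimal gate.

Suppose some $\zeta\in\mathcal C$ belonged to a minimal gate $\mathcal W'$. Some optimal path then meets $\mathcal W'$ only at $\zeta$. Its last configuration in $\mathcal C$ lies in $\mathcal P$. Replace the part before that configuration by a path of height below $\Gamma^*$. The result is an optimal path avoiding $\mathcal W'$, a contradiction.

So optimal paths first meet a minimal gate exactly when they first leave $\mathcal C$. ∎

## 6. Proof of Theorem 2

We use standard potential theory for reversible chains [6]. Give a configuration the weight $e^{-\beta H}$, and an edge of height $E$ the conductance $e^{-\beta E}$. For $B=T$ or $B=\boxplus$, let $\operatorname{cap}(B)$ be the effective conductance between $\square$ and $B$. Note that $\boxplus\subset T$.

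Call a function $f$ *admissible* if $f(\square)=1$, $f=0$ on $B$, and $f$ is constant across every edge of height below $\Gamma^*$. The indicator of $\mathcal C$ is admissible by Proposition 7. By the Dirichlet principle,
$$e^{\beta\Gamma^*}\operatorname{cap}(B)\longrightarrow\kappa(B):=\min_{f\text{ admissible}}\ \sum_{\{\xi,\xi'\}\text{ of height }\Gamma^*}\big(f(\xi)-f(\xi')\big)^2 .$$
For the upper bound, use an admissible test function. For the lower bound, take a subsequential limit of the minimisers, which is necessarily admissible.

We claim that
$$\kappa(B)\sim\frac{2\pi N^*|\Lambda|}{\log L}\sim\frac{4\pi N^*|\Lambda|}{\log|\Lambda|}.\tag{11}$$
We use the classical fact that the resistance in $\mathbb Z^2$ from a fixed finite set to distance $r$ is $(2\pi)^{-1}\log r+O(1)$. By Theorem 1(a), both $\mathcal P$ and $\mathcal D$ have $(1+o(1))N^*|\Lambda|$ elements.

**Upper bound.** For $\eta\in\mathcal D\cap\mathcal C$, let $V_\eta$ be a ball, of radius depending only on $\ell$, that contains all sites within distance 3 of the droplet. Let $\varphi_\eta:\Lambda\to[0,1]$ vanish on $V_\eta$. Put $f=1$ on $\mathcal C$, $f(\eta+z)=\varphi_\eta(z)$ for $z\notin V_\eta$, and $f=0$ elsewhere. By Proposition 7(c), $f$ is well defined and admissible.

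From $\eta+z$ with $z\notin V_\eta$, the only moves that do not raise the energy are hops and annihilation of the particle at $z$. The only edges of height at most $\Gamma^*$ leaving $\mathcal C$ are creations $\eta\to\eta+z$ with $\eta\in\mathcal D$. Hence
$$\kappa(B)\le\sum_{\eta\in\mathcal D\cap\mathcal C}\Big[\sum_{z\sim z'}\big(\varphi_\eta(z)-\varphi_\eta(z')\big)^2+\sum_{z\in\partial\Lambda}\big(1-\varphi_\eta(z)\big)^2\Big].$$
If $V_\eta$ is farther than $L/\log^2L$ from $\partial\Lambda$, take the harmonic function that rises to 1 at that distance. It contributes $(2\pi+o(1))/\log L$. For the other $O(|\Lambda|/\log^2L)$ droplets, take the indicator of $\Lambda\setminus V_\eta$, which contributes $O(1)$. This gives the upper bound in (11).

**Lower bound.** Let $f$ be admissible. Let $\eta\in\mathcal P$, and let $z_0$ be a berth that makes it productive. Then $f(\eta)=1$ and $f(\eta+z_0)=0$.

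Keep only the edges $\{\eta,\eta+z\}$ with $z\in\partial\Lambda$, and the edges $\{\eta+z,\eta+z'\}$ with $z\sim z'$ empty in $\eta$. All of them have height at most $\Gamma^*$, and $f$ is constant across the lower ones. These edge sets are disjoint for different $\eta$. So each $\eta$ contributes at least the effective conductance of its network, which is positive.

Now let $\eta$ be at distance at least $4\ell$ from $\Lambda\setminus\Lambda_0$. Take the unit current flow from $z_0$ to the complement of $\Lambda$, and reroute it around the droplet. This changes the flow on boundedly many edges, and changes its energy by $O(1)$. Sending the outflow through the creation edges costs at most 1. The resistance of the network is therefore at most $(2\pi)^{-1}\log L+O(1)$. Summing over $\eta$ completes the proof of (11).

**The time $\tau_T$.** The total time spent at $\square$ before $\tau_T$ is exponential with mean $1/\operatorname{cap}(T)$. The mean time spent at any other $\xi\notin T$ is at most $e^{-\beta H(\xi)}/\operatorname{cap}(T)$, and $H(\xi)>0$. So the time spent away from $\square$ is negligible in mean. This gives the mean asymptotics and the exponential law, with $K=1/\kappa(T)$.

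**The time $\tau_\boxplus$.** Under (H1) and (H2) alone, $\mathbb E_\square\tau_\boxplus\sim1/\operatorname{cap}(\boxplus)$ and the exponential law holds [1, §1.5, item 7, and §2]. Now apply (11) with $B=\boxplus$.

**The entrance distribution.** Work under the assumptions of Theorem 1(c). By reversibility, the probability of first leaving $\mathcal C$ along an edge $\xi\to\xi'$ is proportional to
$$e^{-\beta\max\{H(\xi),H(\xi')\}}\;\mathbb P_\xi(\text{hit }\square\text{ before leaving }\mathcal C).$$
The exit edges of least height are those from $\mathcal P$ to $\mathcal W$, one for each element of $\mathcal W$.

For $\xi\in\mathcal P$, the last probability tends to 1. Indeed, its complement is at most the conductance from $\xi$ to the exterior of $\mathcal C$, divided by the conductance from $\xi$ to $\square$. This ratio is $O(e^{-\beta(\Gamma^*-\Phi(\square,\xi))})$. Hence the entrance distribution is asymptotically uniform. ∎
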